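\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MT}{\mathrm{MTSO}(2)}

\begin{document}

\title{Tree hammocks, localizations of operads and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
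\maketitle

\begin{abstract}
We show that the tree hammock construction of Basterra, Bobkova, Ponto, Tillmann and Yeakel computes the $\infty$-operadic localization of a simplicial operad, provided that the operad is $\Sigma$-free or that the inverted operations act on constants by weak equivalences. In these cases its PROP is equivalent to the Dwyer--Kan localization of the original PROP, as these authors expected. In general their expectation is false. After a $\Sigma$-free replacement, tree hammocks describe the spaces of operations of any localization of any $\infty$-operad. We also compute their motivating example: inverting the torus turns the surface operad into the underlying operad of the symmetric monoidal $\infty$-groupoid $\Omega^{\infty-1}\MT$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The hammock localization $L^H(\C,W)$ of Dwyer and Kan (\cite{DK}) describes the mapping spaces of the $\infty$-category $\C[W^{-1}]$ in terms of zigzags. For an operad $O$ with a category $W$ of unary operations there are two constructions of this kind. One can apply $L^H$ to the PROP $\C_O$ and its subcategory $W^\otimes$ generated by $W$, but the result is no longer the PROP of an operad. Or one can replace zigzags with trees. This gives the \emph{tree hammock localization} $LO$ of Basterra, Bobkova, Ponto, Tillmann and Yeakel (\cite{BBPTY}), a simplicial operad under $O$ in which the operations from $W$ are invertible up to homotopy. The homotopy type of $LO$ was left open. In \cite[Section 5]{BBPTY} the authors state the expectation that the two constructions agree:
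\[\C_{LO}\simeq L^H(\C_O,W^\otimes). \label{eq:main}\tag{$*$}\]

We prove \eqref{eq:main} when $O$ is $\Sigma$-free, and also when the operations from $W$ induce weak equivalences between spaces of constants (\textbf{Theorem~\ref{thm:main}}). The second condition covers all operads without constants and all operads with contractible spaces of constants, whatever the actions of the symmetric groups are. In both cases $LO$ is the localization $O[W^{-1}]$ in the sense of $\infty$-operads. Since any operad is equivalent to a $\Sigma$-free one, this gives a formula for the spaces of operations of an arbitrary localization (\textbf{Corollary~\ref{crl:general}}).

The proof treats $LO$ as a right $O$-module and filters it by the number of backward arrows in a tree. Every non-trivial tree has a backward arrow with no other backward arrow above it. The part of the tree above this arrow is a representable module, and this allows us to contract the arrow. Thus no step of the filtration changes the localization of the module.

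\medskip

Without any hypothesis \eqref{eq:main} is false. Let $O$ be the operad in sets freely generated by a constant, a commutative binary operation and a unary operation $t$, and let $W$ consist of the powers of $t$. The mapping spaces of $\C_{LO}$ are homotopy discrete, while those of $L^H(\C_O,W^\otimes)$ are not. This defect is shared by all constructions that keep a strict map from $O$: no map of simplicial operads $O\to P$ is a localization at $t$ (\textbf{Theorem~\ref{thm:counterexample}}).

\medskip

The motivating example in \cite{BBPTY} is the surface operad $\M$, whose localization at the torus $T\in\M(1)$ was proposed there in connection with a question of Hopkins. We show that $L\M$ is the underlying operad of the symmetric monoidal $\infty$-groupoid $\Omega^{\infty-1}\MT$ (\textbf{Theorem~\ref{thm:surface}}). Thus an $\M$-algebra on which the torus acts invertibly is an $E_\infty$-algebra, in any symmetric monoidal $\infty$-category. In the presentable case such algebras are exactly the $E_\infty$-algebras under the group algebra of $\Omega^\infty\MT$.

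\paragraph{Related works.}
For categories, the fact that hammocks compute the $\infty$-categorical localization follows from the work of Dwyer and Kan, see \cite{Hinich}. Arakawa and Cnossen (\cite{AC}) gave a new proof and extended the result to $\infty$-categories. Shortening of hammocks by deformations of their columns goes back to \cite{DK}, and is applied to categories associated with operads in \cite[Lemma 4.1]{Burkin}. Computing mapping spaces by localizing representable presheaves is also a standard method, see \cite[Chapter 7]{Cisinski}.

For $\infty$-operads the closest result is that of Arakawa, Carmona and Pratali (\cite{ACP}). They show that $O[W^{-1}]$ is the complete dendroidal Segal space generated by the relative Rezk nerve of $(O,W)$, and they describe the operations explicitly in the presence of a calculus of fractions. Pratali (\cite{Pratali}) models the localization by a pushout of dendroidal sets. In general these models have to be completed before the spaces of operations can be read off. The model $LO$ is already an operad, and in Corollary~\ref{crl:general} nothing is assumed about $W$.

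Tillmann (\cite{Tillmann}) proved that group completions of $\M$-algebras in spaces are infinite loop spaces, and this was extended to operads with homological stability in \cite{OHS}. The idea of combining invertibility of the torus with homological stability and the Madsen--Weiss theorem underlies Teleman's classification of semisimple field theories (\cite{Teleman}). Theorem~\ref{thm:surface} relies on the same geometric input and identifies the localized operad itself.

\paragraph{Structure of the paper.}
In Section~\ref{sec:prelim} we express the property of being a localization in terms of right modules. In Section~\ref{sec:hammocks} we recall tree hammocks and prove the comparison theorem. Section~\ref{sec:counter} contains the counterexample, and Section~\ref{sec:surface} treats the surface operad. Appendix~\ref{sec:appendix} contains two standard lemmas on homotopy colimits.

\paragraph{Notation and conventions.}
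Operads are symmetric, enriched in simplicial sets, and may have many colours. Inputs are indexed by finite sets: $O(x;c)$ is the space of operations from a finite family of colours $x=(x_i)_{i\in I}$ to a colour $c$. \emph{Constants} are operations without inputs. An operad is \emph{$\Sigma$-free} if the colour-preserving permutations of $I$ act freely on $O(x;c)$ for all $x$ and $c$. Throughout, $W$ is a simplicial subcategory of the underlying category of $O$ that contains all colours, and an \emph{arrow} of $W$ is a $0$-simplex of one of its mapping spaces. Simplicial categories and operads are viewed as $\infty$-categories and $\infty$-operads through the derived coherent nerve.

\section{Preliminaries}
\label{sec:prelim}

We recall right modules over an operad and their tensor product. We then show that localizations of operads are detected by modules.

\subsection{Modules and local equivalences}

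\begin{definition}
The PROP $\C_O$ of an operad $O$ is the simplicial category whose objects are finite families of colours, with
\[\C_O\big((x_i)_{i\in I},(y_j)_{j\in J}\big)=\coprod_{\phi:I\to J}\ \prod_{j\in J}O(x|_{\phi^{-1}(j)};y_j).\]
The subcategory $W^\otimes$ consists of the morphisms for which $\phi$ is a bijection and all components are in $W$. (The PROP used in \cite{BBPTY} is the opposite of $\C_O$.)
\end{definition}

\begin{definition}
A \emph{module} over $O$ is a simplicial functor from $\C_O^{op}$ to simplicial sets. Weak equivalences of modules are defined objectwise. A module is \emph{local} if the arrows of $W^\otimes$ act on it by weak equivalences. A \emph{local equivalence} is a map that induces equivalences on derived mapping spaces into all local modules.
\end{definition}

Modules present the $\infty$-category of presheaves on $\C_O$. The local equivalences form the smallest class that contains the weak equivalences and the maps $\C_O(-,y)\to\C_O(-,y')$ induced by arrows of $W^\otimes$, has the two-out-of-three property, and is closed under homotopy colimits and homotopy cobase change (\cite[Propositions 4.2.4.4 and 5.5.4.15]{HTT}). In particular, local equivalences are closed under coproducts and under diagonals of simplicial objects. Injective local equivalences are closed under cobase change and countable composition.

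The tensor product of modules (see \cite{Fresse}) is given by
\[(M\otimes N)(x)=\coprod_{I=I_1\sqcup I_2}M(x|_{I_1})\times N(x|_{I_2}).\]
We write $h_c$ for the module $O(-;c)$, so that $\C_O(-,y)=\bigotimes_j h_{y_j}$. The constants form a submodule $h^0_c$ of $h_c$, which is empty on all non-empty families.

\begin{lemma}
\label{lem:tensor}
If $f$ is a local equivalence, then so is $f\otimes N$ for any module $N$.
\end{lemma}
\begin{proof}
In each variable the tensor product preserves weak equivalences, colimits and products with simplicial sets, and thus homotopy colimits. So we may assume that $f$ is induced by an arrow of $W^\otimes$ and that $N$ is representable. Then $f\otimes N$ is again induced by an arrow of $W^\otimes$.
\end{proof}

We will need a version of this lemma with parameters.

\begin{lemma}
\label{lem:shear}
Let $K$ be a simplicial set and $\kappa$ be a map from a module $Y$ to the constant module with value $K$. Let $g:K\times M\to N$ be a map of modules whose restriction to each $0$-simplex of $K$ is a local equivalence. Then the map
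\[Y\otimes M\to Y\otimes N,\qquad (y,m)\mapsto\big(y,g(\kappa(y),m)\big)\]
is a local equivalence.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:simplices} this map is the homotopy colimit, over the simplices $\Delta^n\to K$, of the analogous maps for the modules $Y\times_K\Delta^n$. So assume that $K=\Delta^n$. The contraction of $\Delta^n$ to its last vertex gives a simplicial homotopy from our map to $Y\otimes g(n,-)$, which is a local equivalence by Lemma~\ref{lem:tensor}.
\end{proof}

\subsection{Localizations of operads}

A map of $\infty$-operads $O\to O[W^{-1}]$ is a \emph{localization at $W$} if, for any $\infty$-operad $\V$, it identifies $O[W^{-1}]$-algebras in $\V$ with the full subcategory of those $O$-algebras that send the arrows of $W$ to equivalences. Localizations exist and are essentially surjective on colours.

\begin{proposition}
\label{pr:criterion}
Let $O\to P$ be a map of operads that is the identity on colours and sends the arrows of $W$ to homotopy invertible operations. The following are equivalent.
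\begin{enumerate}
\item For any colour $c$ the map $h_c\to P(-;c)$ is a local equivalence of $O$-modules.
\item The functor $\C_O\to\C_P$ is a localization of $\infty$-categories at $W^\otimes$.
\item The map $O\to P$ is a localization of $\infty$-operads at $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\gamma:\C_O\to\mathcal{D}$ be the localization at $W^\otimes$. Restriction along $\gamma$ identifies presheaves on $\mathcal{D}$ with local modules. By the Yoneda lemma $\C_O(-,y)\to\Map_{\mathcal{D}}(\gamma(-),\gamma(y))$ is a local equivalence with local target. The module $\C_P(-,y)$ is also local. So the essentially surjective functor $\mathcal{D}\to\C_P$ is an equivalence if and only if all the maps $\C_O(-,y)\to\C_P(-,y)$ are local equivalences. These maps are the tensor products of the maps in (1). By Lemma~\ref{lem:tensor} the conditions (1) and (2) are equivalent.

The category $\C_O$ is the category of active morphisms of $O$, i.e.\@ its symmetric monoidal envelope (\cite[Section 2.2.4]{HA}). Since $W^\otimes$ is closed under tensor products, $\gamma$ is a localization of symmetric monoidal $\infty$-categories (\cite[Proposition 4.1.7.4]{HA}). Comparing universal properties, we see that $\mathcal{D}$ is the envelope of $O[W^{-1}]$. The map $O[W^{-1}]\to P$ is essentially surjective, so it is an equivalence if and only if it is fully faithful on envelopes. Thus (2) and (3) are equivalent.
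\end{proof}

\section{Tree hammocks}
\label{sec:hammocks}

\subsection{The operad of tree hammocks}

We recall the construction of \cite{BBPTY}, in the generality of coloured operads.

A \emph{shape} $\tau$ is a finite tree with a distinguished vertex $r$, the root. We write $ch(v)$ for the set of children of a vertex $v$, and $|\tau|$ for the number of non-root vertices. Every vertex will carry an operation of $O$, and the edge below every non-root vertex will carry a morphism of $W$ that points away from the root.

\begin{definition}
\label{def:hammock}
A \emph{hammock} of shape $\tau$ and height $k$ from $x=(x_i)_{i\in I}$ to $c$ consists of the following data.
\begin{itemize}
\item A map $\lambda$ from $I$ to the set of vertices. The elements of $\lambda^{-1}(v)$ are the \emph{leaves} at $v$.
\item For any vertex $v\neq r$, a commutative diagram in $W$, the \emph{ladder} at $v$:
\begin{center}
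\begin{tikzcd}
a_v^0 \arrow[r,"\alpha_v^1"] \arrow[d,"w_v^0"'] & a_v^1 \arrow[r] \arrow[d,"w_v^1"'] & \cdots \arrow[r,"\alpha_v^k"] & a_v^k \arrow[d,"w_v^k"]\\
b_v^0 \arrow[r,"\beta_v^1"'] & b_v^1 \arrow[r] & \cdots \arrow[r,"\beta_v^k"'] & b_v^k
\end{tikzcd}
\end{center}
For the root we put $b_r^j=c$ and $\beta_r^j=id_c$.
\item For any vertex $v$, operations $f_v^j\in O\big(x|_{\lambda^{-1}(v)},(a_u^j)_{u\in ch(v)};b_v^j\big)$, $0\leq j\leq k$, such that
\begin{equation}
\label{eq:compat}
\beta_v^j\circ f_v^{j-1}=f_v^j\circ(\alpha_u^j)_{u\in ch(v)},\qquad 1\leq j\leq k.
\end{equation}
\end{itemize}
The data with upper index $j$ form the $j$-th \emph{row} of the hammock.
\end{definition}

Fix the colour $c$. Hammocks of shape $\tau$ and height $k$ form a module $H_{\tau,k}$. Its $q$-simplices are the hammocks built from $q$-simplices of $O$, and $\C_O$ acts by composition at the leaves in every row. Deletion and repetition of rows make $H_{\tau,\bullet}$ a simplicial object in modules. We denote its diagonal by $H_\tau$. The group $\Aut(\tau)$ acts on $H_\tau$ by maps of modules.

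\begin{definition}
Let $v$ be a non-root vertex of a hammock, with parent $p$. There are two \emph{reductions} at $v$.
\begin{itemize}
\item[(A)] If all $w_v^j$ are identities, merge $v$ with $p$ and mark the new vertex by $f_p^j\circ_v f_v^j$.
\item[(B)] If $v$ has no leaves and exactly one child $u$, and all $f_v^j$ are identities, remove $v$ and attach $u$ to $p$ by the ladder $w_u^j\circ w_v^j$.
\end{itemize}
The hammocks to which these reductions apply form submodules $A_v$ and $B_v$ of $H_\tau$. The union of all $A_v$ and $B_v$ is denoted by $\partial H_\tau$. Hammocks outside of $\partial H_\tau$ are \emph{reduced}.
\end{definition}

Each reduction is a map of modules from $A_v$ or $B_v$ to some $H_{\tau'}$ with $|\tau'|=|\tau|-1$.

\begin{definition}
The module $LO(-;c)$ is the quotient of $\coprod_\tau H_\tau$ by isomorphisms of shapes and by reductions. A hammock is grafted into a leaf of another one by composing, in every row, its root operation with the operation that carries this leaf. Grafting commutes with reductions and makes $LO$ an operad, the \emph{tree hammock localization} of $O$. The shape with one vertex gives a map $O\to LO$.
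\end{definition}

\begin{lemma}
\label{lem:normal-form}
Any simplex of $LO$ is represented by a reduced hammock, unique up to isomorphism.
\end{lemma}
\begin{proof}
Reductions decrease $|\tau|$. By the diamond lemma it suffices to check that the results of two different reductions of a hammock can be reduced to isomorphic hammocks. Two reductions of type (A) commute by associativity in $O$, and two reductions of type (B) commute by associativity in $W$. Consider (A) at $v$ and (B) at $v'$. If $v'$ is $v$ or the parent of $v$, then both reductions delete the same pair of adjacent identities, and the results are isomorphic. Otherwise (A) does not change $f_{v'}^j$ and (B) does not change $w_v^j$, and the reductions commute.
\end{proof}

\begin{remark}
\label{rem:conventions}
In \cite{BBPTY} the operad $LO$ is defined through reduced hammocks, with identity operations at the root and at the leaves omitted. By Lemma~\ref{lem:normal-form} this makes no difference. For a category, seen as an operad, $LO$ is the hammock localization $L^H$.

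The trees in \cite{BBPTY} are drawn in the plane. We identify hammocks that differ by a reordering of the inputs of an operation, as is needed for the map $O\to LO$ to be equivariant. Without this identification one gets $L(O\times As)$, where $As$ is the operad of monoids, and then \eqref{eq:main} fails already for trivial $W$. The operad $O\times As$ is $\Sigma$-free, so Theorem~\ref{thm:main} determines the homotopy type of this variant as well.
\end{remark}

\begin{lemma}[\cite{BBPTY}]
\label{lem:invertible}
Any arrow $w:a\to b$ of $W$ is homotopy invertible in $LO$.
\end{lemma}
\begin{proof}
Write $(f_v,w_v,f_r)$ for a row with one non-root vertex $v$ and one leaf, located at $v$. Let $\bar w=(id_b,w,id_a)$. Then $\bar w\circ w=(w,w,id_a)$ and $w\circ\bar w=(id_b,w,w)$. The hammock of height $1$ with $\alpha_v^1=id_a$ and $\beta_v^1=w$ connects $(id_a,id_a,id_a)$ to $\bar w\circ w$. The hammock with $\alpha_v^1=w$ and $\beta_v^1=id_b$ connects $w\circ\bar w$ to $(id_b,id_b,id_b)$.
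\end{proof}

\subsection{Comparison with the localization}

Let $F_m\subseteq LO(-;c)$ be the image of the modules $H_\tau$ with $|\tau|\leq m$. Then $F_0=h_c$, and the union of all $F_m$ is $LO(-;c)$.

\begin{lemma}
\label{lem:filtration}
For $m\geq 1$ the following square of modules is a pushout. The coproducts are taken over the isomorphism classes of shapes with $|\tau|=m$.
\begin{center}
\begin{tikzcd}
\coprod \partial H_\tau/\Aut(\tau) \arrow[r] \arrow[d,hook] & F_{m-1} \arrow[d,hook]\\
\coprod H_\tau/\Aut(\tau) \arrow[r] & F_m
\end{tikzcd}
\end{center}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:normal-form} the simplices of $F_m$ that are not in $F_{m-1}$ are the isomorphism classes of reduced hammocks with $m$ non-root vertices. So the lower map is a bijection between the complements of the vertical inclusions.
\end{proof}

The quotients in this square are strict, and in general they differ from homotopy quotients. We control them through fixed points.

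\begin{definition}
The category $W$ \emph{preserves constants} if for any arrow $w:a\to b$ of $W$ the map $w\circ-:O(;a)\to O(;b)$ is a weak equivalence.
\end{definition}

\begin{lemma}
\label{lem:contraction}
Let $\tau$ be a shape with $|\tau|\geq 1$ and $G$ be a subgroup of $\Aut(\tau)$. Assume that $G$ is trivial or that $W$ preserves constants. Then the inclusion $(\partial H_\tau)^G\to H_\tau^G$ is a local equivalence.
\end{lemma}
\begin{proof}
Choose a non-root vertex $u$ without children, and let $U$ be its $G$-orbit. In a $G$-fixed hammock all vertices of $U$ carry the same data. Thus $(\partial H_\tau)^G=A\cup D$, where
\[A=H_\tau^G\cap A_u,\qquad D=H_\tau^G\cap\bigcup_{v\notin U}(A_v\cup B_v).\]
We claim that $A\cap Z\to Z$ is a local equivalence both for $Z=H_\tau^G$ and for $Z=D$. Given the claim, the map $A\to A\cup D$ is a local equivalence, being a cobase change of $A\cap D\to D$. The lemma then follows by the two-out-of-three property.

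To prove the claim, cut a $G$-fixed hammock into three parts. The \emph{upper part} consists of the leaves at $u$ and the operations $f_u^j$. The \emph{middle part} is the ladder at $u$. The \emph{lower part} consists of the data at the vertices outside of $U$, together with the string $a_u^0\to\dots\to a_u^k$. Whether the hammock belongs to $Z$ depends only on its lower part.

Conversely, a lower part can be completed to a $G$-fixed hammock by any ladder on its string and by any upper part that satisfies \eqref{eq:compat}. The only restriction is that $u$ has no leaves if $U\neq\{u\}$. The stabilizer of $u$ imposes no condition, since $u$ has no children to permute. For the same reason \eqref{eq:compat} reads $f_u^j=\beta_u^j\circ f_u^{j-1}$, so the upper part is determined by $f_u^0$.

Put $M_b=h_b$ if $U=\{u\}$, and $M_b=h_b^0$ otherwise. In both cases an arrow $a\to b$ of $W$ induces a local equivalence $M_a\to M_b$. Indeed, in the second case $G$ is non-trivial, and thus $W$ preserves constants. The module $Z$ is the diagonal of the simplicial object with terms
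\[Z_k=\coprod_{a,b}Y_k(a,b)\otimes M_b.\]
Here $Y_k(a,b)$ is the module of pairs formed by a lower part of height $k$ that satisfies the condition defining $Z$ and by a compatible middle part, with $a_u^0=a$ and $b_u^0=b$.

Define another simplicial object by
\[\widetilde Z_k=\coprod_{a,b}Y_k(a,b)\otimes M_a.\]
An element $\tilde f^0$ of the factor $M_a$ is seen as the sequence of operations $\tilde f^j=\alpha_u^j\circ\tilde f^{j-1}$ with outputs $a_u^j$, and the simplicial operators delete and repeat rows. Since the ladder commutes, the formula $f_u^j=w_u^j\circ\tilde f^j$ defines a simplicial map $\widetilde Z_\bullet\to Z_\bullet$. For each $k$ it is a coproduct of maps as in Lemma~\ref{lem:shear}, with $K=W(a,b)$ and $\kappa=w_u^0$. So the map of diagonals $\widetilde Z\to Z$ is a local equivalence.

The submodule of $\widetilde Z$ on which all $w_u^j$ are identities is mapped isomorphically onto $A\cap Z$. It remains to see that this submodule is a deformation retract of $\widetilde Z$. Let $[k]\to[1]$ be the monotone map that takes the value $0$ exactly on $j<l$. We let it act on $\widetilde Z_k$ by replacing the ladder at $u$ with the following one.
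\begin{center}
\begin{tikzcd}
a_u^0 \arrow[r] \arrow[d,"id"'] & \cdots \arrow[r] & a_u^{l-1} \arrow[r,"\alpha_u^l"] \arrow[d,"id"'] & a_u^l \arrow[r] \arrow[d,"w_u^l"] & \cdots \arrow[r] & a_u^k \arrow[d,"w_u^k"]\\
a_u^0 \arrow[r] & \cdots \arrow[r] & a_u^{l-1} \arrow[r,"w_u^l\alpha_u^l"'] & b_u^l \arrow[r] & \cdots \arrow[r] & b_u^k
\end{tikzcd}
\end{center}
This is the simplicial homotopy induced by the natural transformation from $id_a$ to $(w:a\to b)$ in the category of arrows of $W$. It changes neither the lower part nor the operations $\tilde f^j$, and so it is a homotopy of maps of modules. It connects a retraction onto our submodule with the identity of $\widetilde Z$.
\end{proof}

\begin{theorem}
\label{thm:main}
Assume that $O$ is $\Sigma$-free or that $W$ preserves constants. Then $O\to LO$ is a localization of $\infty$-operads at $W$, and the functors
\[L^H(\C_O,W^\otimes)\longrightarrow L^H(\C_{LO},W^\otimes)\longleftarrow\C_{LO}\]
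are Dwyer--Kan equivalences.
\end{theorem}
\begin{proof}
Let $|\tau|\geq 1$. We first check that $(\partial H_\tau)^G\to H_\tau^G$ is a local equivalence for all subgroups $G$ of $\Aut(\tau)$. By Lemma~\ref{lem:contraction} only the case of $\Sigma$-free $O$ and non-trivial $G$ remains. A non-trivial element of $G$ fixes some vertex $v$ and permutes its children non-trivially. In a $G$-fixed hammock the operation $f_v^0$ would be fixed by this permutation of its inputs. So both modules are empty.

By Lemma~\ref{lem:orbits} the map $\partial H_\tau/\Aut(\tau)\to H_\tau/\Aut(\tau)$ is a homotopy colimit of these maps of fixed points, and thus is a local equivalence. By Lemma~\ref{lem:filtration} all the inclusions $F_{m-1}\to F_m$ are local equivalences, and so is their composition $h_c\to LO(-;c)$. By Lemma~\ref{lem:invertible} and Proposition~\ref{pr:criterion} the maps $O\to LO$ and $\C_O\to\C_{LO}$ are localizations.

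A category has no constants, so what we have proved includes the classical fact that $L^H$ computes localizations of simplicial categories. The left functor in the statement is therefore an equivalence because $\C_O\to\C_{LO}$ is a localization at $W^\otimes$. The right functor is an equivalence because the arrows of $W^\otimes$ are homotopy invertible in $\C_{LO}$.
\end{proof}

Let $E$ be the Barratt--Eccles operad. Since $E(1)$ is a point, $W$ is also a category of unary operations of $O\times E$.

\begin{corollary}
\label{crl:general}
For any $O$ and $W$ there are equivalences $O[W^{-1}]\simeq L(O\times E)$ and $L^H(\C_O,W^\otimes)\simeq\C_{L(O\times E)}$.
\end{corollary}
\begin{proof}
The operad $O\times E$ is $\Sigma$-free, and the projection $O\times E\to O$ is a weak equivalence on all spaces of operations.
\end{proof}

Every $\infty$-operad is presented by a simplicial operad (\cite{CM,CHH}), so the corollary applies to all localizations of $\infty$-operads.

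\section{Symmetric operations and constants}
\label{sec:counter}

We show that the hypothesis of Theorem~\ref{thm:main} cannot be dropped. Localization can create a new constant. Substituting it twice into a commutative operation gives a constant with a non-trivial automorphism, and a strict operad under $O$ cannot record this automorphism.

\begin{definition}
For a simplicial monoid $M$ let $F[M]$ be the one-coloured operad obtained from $M$ by freely adjoining a constant $e$ and a binary operation $\mu$ with $\mu^{(12)}=\mu$. Its operations are the isomorphism classes of non-planar rooted trees with indexed leaves, with vertices of arity $0$ or $2$, and with all edges, including the root and the leaves, marked by elements of $M$.
\end{definition}

In this section $W$ is the free monoid on one generator $t$, and $O=F[W]$. An operation of $O$ is \emph{linear} if it is a power of $t$. A non-linear operation is uniquely of the form $t^n\circ g\circ(t^{m_i})_i$, where the root and the leaves of $g$ are marked by $t^0$. We call $g$ the \emph{core} of the operation and $m_i$ the \emph{weight} of its $i$-th input.

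\begin{lemma}
\label{lem:discrete}
All components of the spaces $LO(n)$ are contractible.
\end{lemma}
\begin{proof}
Let $M=L^H(W,W)$. This monoid is equivalent to $\Omega BW\simeq\mathbb{Z}$. The space $F[M](n)$ is a disjoint union, over unmarked trees, of spaces built from $M$ by products and symmetric squares. A symmetric square appears at each binary vertex with two isomorphic leafless branches. Both constructions preserve weak equivalences, so all components of $F[M](n)$ are contractible. It suffices to find, in each arity, a section $\Psi$ of the map $F[M]\to LO$ given by $e$, $\mu$ and $M\to LO(1)$.

Take a hammock. By \eqref{eq:compat} the operations $f_v^0,\dots,f_v^k$ at a vertex $v$ either are all linear or are of the form $t^{n^j}\circ g_v\circ(t^{m_i^j})_i$ with a common core $g_v$. In the second case $t^{n^j}=\beta_v^j\circ t^{n^{j-1}}$, for any child $u$ we have $t^{m_u^{j-1}}=t^{m_u^j}\circ\alpha_u^j$, and the weights of the leaves do not depend on $j$.

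Graft the cores together according to the shape of the hammock. The inner edges of the cores are marked by elements of $W\subseteq M$. Along any other edge of the resulting tree we find ladders alternating with powers of $t$. By the equations above they form a hammock for the monoid $W$, and we mark the edge by its class in $M$. This defines an element of $F[M]$ whose image in $LO$ is the class of the original hammock.

The construction commutes with simplicial operators and is invariant under isomorphisms of shapes. A reduction of the hammock does not change the tree, and replaces the hammock along one of its edges by a reduction. So we get the required section $\Psi$.
\end{proof}

Denote by $n$ the object of $\C_O$ indexed by $\{1,\dots,n\}$, and by $s:2\to 2$ the transposition. The following hammock is a loop $\ell$ in the space $L^H(\C_O,W^\otimes)(0,1)$.
\begin{center}
\begin{tikzcd}
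0 \arrow[r,"e\otimes e"] \arrow[d,equal] & 2 \arrow[d,"s"] & 2 \arrow[l,"t\otimes t"'] \arrow[r,"\mu"] \arrow[d,"s"] & 1 \arrow[d,equal]\\
0 \arrow[r,"e\otimes e"'] & 2 & 2 \arrow[l,"t\otimes t"] \arrow[r,"\mu"'] & 1
\end{tikzcd}
\end{center}

\begin{lemma}
\label{lem:loop}
The loop $\ell$ is not null-homotopic.
\end{lemma}
\begin{proof}
We detect $\ell$ by a pseudofunctor from $\C_O$ to groupoids. Make $\mathbb{Z}$ an $O$-algebra by $t(z)=z+1$, $e=0$ and $\mu(z,z')=0$. Non-linear operations take only non-negative values. For a morphism $f$ of $\C_O$ with set of inputs $I$ and for $z\in\mathbb{Z}^I$, let $S(f,z)$ be the set of those $i\in I$ that are inputs of non-linear components of $f$ and satisfy $z_i+m_i<0$, where $m_i$ is the weight.

Consider a composition $f\circ g$ and a component $g_j$ of $g$. If $g_j$ is non-linear, then $j\notin S(f,g(z))$, and an input of $g_j$ is in $S(f\circ g,z)$ if and only if it is in $S(g,z)$. If $g_j$ is linear, then its only input is not in $S(g,z)$, and it is in $S(f\circ g,z)$ if and only if $j\in S(f,g(z))$. So there is a bijection
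\[S(g,z)\sqcup S(f,g(z))\cong S(f\circ g,z),\]
which sends $j\in S(f,g(z))$ to the only input lying over $j$. By this description the bijections are associative. They give the composition constraints of a pseudofunctor $X$, where $X(I)$ is the product of the set $\mathbb{Z}^I$ with the groupoid of finite sets, and
\[X(f)(z,S)=\big(f(z),S\sqcup S(f,z)\big).\]

The pseudofunctor $X$ sends $W^\otimes$ to equivalences, so it extends to the localization. The image of $\ell$ is the natural automorphism obtained by pasting the images of the three squares. Along a row of $\ell$ the object $\emptyset$ of $X(0)$ goes to $((0,0),\emptyset)$, then to $((-1,-1),\emptyset)$, and then to $(0,\{1,2\})$. The first two squares contribute bijections of empty sets. The third square contributes the constraint for $\mu\circ s=\mu$, which is the transposition of $\{1,2\}$. Thus the image of $\ell$ is non-trivial.
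\end{proof}

\begin{theorem}
\label{thm:counterexample}
For $O=F[W]$ the simplicial categories $\C_{LO}$ and $L^H(\C_O,W^\otimes)$ are not equivalent. Moreover, no map of simplicial operads $O\to P$ is a localization at $W$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:discrete} all mapping spaces of $\C_{LO}$ have contractible components. By Lemma~\ref{lem:loop} this fails for $L^H(\C_O,W^\otimes)$.

Let $O\to P$ be a map that makes $t$ homotopy invertible. We may restrict $P$ to the image of the colour of $O$ and assume that its spaces of operations are Kan complexes. The homotopy fibre $Q$ of $t\circ-:P(0)\to P(0)$ over $e$ is contractible, and $Q\times Q$ is the homotopy fibre of $t\otimes t$ over $e\otimes e$. The image of $\ell$ in $P(0)$ is obtained by choosing a point $q\in Q\times Q$ and a path from $q$ to $s(q)$, projecting the path to $P(0)\times P(0)$, and applying $\mu$. We can take $q$ on the diagonal and the constant path. So the image of $\ell$ is trivial, and by Lemma~\ref{lem:loop} and Proposition~\ref{pr:criterion} the map $O\to P$ is not a localization.
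\end{proof}

\section{The surface operad}
\label{sec:surface}

We compute the localization of the surface operad and describe its algebras.

\subsection{Inverting the torus}

The surface operad $\M$ (\cite[Section 2]{BBPTY}) has one colour. The space $\M(n)$ is the singular complex of the moduli space of connected Riemann surfaces with $n$ incoming and one outgoing parametrized boundary circles, with an annulus of zero length as the identity. Its components are the classifying spaces of the mapping class groups $\Gamma_{g,n+1}$, $g\geq 0$. As an $\infty$-operad, $\M$ consists of the connected bordisms from several circles to one circle in the symmetric monoidal $\infty$-category $Bord$ of oriented two-dimensional bordisms.

Let $T\in\M(1)$ be a surface of genus one and $W$ be the monoid of its powers. The operad $\M$ is $\Sigma$-free, since an automorphism of a connected Riemann surface that fixes the outgoing circle pointwise is the identity. By Theorem~\ref{thm:main} the operad $L\M$ is the localization $\M[W^{-1}]$.

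Let $\B$ be the symmetric monoidal $\infty$-groupoid obtained from $Bord$ by inverting all morphisms, and $R$ be the endomorphism operad of the circle in $\B$. The $\infty$-groupoid $\B$ is connected, so $R$ is equivalent to the underlying $\infty$-operad of $\B$. The map $\M\to R$ inverts $T$ and induces a map $\pi:L\M\to R$. Let $\M_\infty$ be the $\M$-module
\[\M_\infty=\hocolim\big(\M\xrightarrow{T\circ-}\M\xrightarrow{T\circ-}\cdots\big).\]
The map $\M\to\M_\infty$ is a local equivalence. So the maps from $\M$ to the local modules $L\M$ and $R$ extend to maps $j:\M_\infty\to L\M$ and $a\simeq\pi\circ j:\M_\infty\to R$. By Proposition~\ref{pr:criterion} the map $j$ is a local equivalence. We use the following known results.

\begin{itemize}
\item[(S1)] There is an equivalence of infinite loop spaces $\B\simeq\Omega^{\infty-1}\MT$ (\cite{GMTW,Nguyen}).
\item[(S2)] For any $n$ the map $a:\M_\infty(n)\simeq\mathbb{Z}\times B\Gamma_{\infty,n+1}\to R(n)$ is an isomorphism on integral homology. This is Harer stability and the Madsen--Weiss theorem (\cite{Harer,MW}), in the form given in \cite[Sections 6 and 7]{GMTW}.
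\item[(S3)] For $g\geq 3$ the group $\Gamma_{g,b}$ is perfect and is generated by the Dehn twists about non-separating curves, which are all conjugate (\cite[Chapters 3--5]{FM}).
\end{itemize}

\begin{lemma}
\label{lem:pi1}
For any $n$ the map $j:\M_\infty(n)\to L\M(n)$ is trivial on all fundamental groups.
\end{lemma}
\begin{proof}
Since $T$ is invertible in $L\M$, it suffices to show that the map $\Gamma_{g,n+1}\to\pi_1L\M(n)$ is trivial for $g\geq 3$. Let first $n=1$. The component of the invertible element $T^g$ in the monoid $L\M(1)$ is equivalent to the component of the identity, and so has abelian fundamental group. The perfect group $\Gamma_{g,2}$ maps to it trivially.

For general $n$, write a surface of genus $g$ as the composition of a surface of genus zero with $T^g$. By the first case the image of $\Gamma_{g,2}$ in $\Gamma_{g,n+1}$ lies in the kernel of our map. This image contains a Dehn twist about a non-separating curve, so by (S3) the kernel is the whole group.
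\end{proof}

\begin{theorem}
\label{thm:surface}
The map $\pi$ is an equivalence. Thus $L\M$ is equivalent to the underlying $\infty$-operad of $\Omega^{\infty-1}\MT$, and $L\M(n)\simeq\Omega^\infty\MT$ for all $n\geq 0$.
\end{theorem}
\begin{proof}
The space $R(n)$ is equivalent to a loop space, and its first homology vanishes by (S2) and (S3). So its components are simply connected, and by (S2) the map $a$ is acyclic in each arity.

Let $N$ be the homotopy pushout of the maps of modules $j$ and $a$. In each arity the map $L\M\to N$ is acyclic, being a cobase change of $a$. By Lemma~\ref{lem:pi1} and the van Kampen theorem it is an isomorphism on fundamental groups. So it is an equivalence, and we get a map of modules $\sigma:R\to L\M$ with $\sigma\circ a\simeq j$.

We have $\sigma\circ\pi\circ j\simeq j$. Since $j$ is a local equivalence and $L\M$ is local, $\sigma\circ\pi\simeq id$. We also have $\pi\circ\sigma\circ a\simeq a$. Thus in each arity $\pi\circ\sigma$ is a homology isomorphism between spaces with simply connected components, and so is an equivalence. It follows that $\pi$ is an equivalence. The remaining statements follow from (S1).
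\end{proof}

\subsection{Algebras}

Denote by $\M_0$ the suboperad of $\M$ of surfaces of genus zero. It is equivalent to the operad of framed little discs.

\begin{corollary}
Let $\V$ be a symmetric monoidal $\infty$-category, and $\mathcal{A}$ be the $\infty$-category of $\M$-algebras in $\V$ on which $T$ acts by an equivalence.
\begin{enumerate}
\item The $\infty$-category $\mathcal{A}$ is equivalent to that of lax symmetric monoidal functors from $\Omega^{\infty-1}\MT$ to $\V$.
\item The $\M_0$-algebra structure of any object of $\mathcal{A}$ extends functorially to an $E_\infty$-algebra structure.
\item If $\V$ is presentably symmetric monoidal, then $\mathcal{A}$ is equivalent to the $\infty$-category of $E_\infty$-algebras in $\V$ under $\mathbf{1}[\Omega^\infty\MT]$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:surface}.

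The space $\M_0(0)$ is contractible, so the unit is an initial $\M_0$-algebra in any symmetric monoidal $\infty$-category (\cite[Section 3.2.1]{HA}). In $\B$ all maps of algebras are equivalences. Thus the map $\M_0\to\B$ is equivalent to the unit algebra, and factors through the $E_\infty$-operad. This proves the second statement.

For the last statement, lax symmetric monoidal functors $\B\to\V$ are the $E_\infty$-algebras for the Day convolution on $\Fun(\B,\V)$ (\cite[Section 2.2.6]{HA}). Since $\B$ is connected, this symmetric monoidal $\infty$-category is that of modules over $\mathbf{1}[\Omega\B]$ in $\V$ (see \cite[Section 4.8.5]{HA}). Its $E_\infty$-algebras are the $E_\infty$-algebras under $\mathbf{1}[\Omega\B]$.
\end{proof}

\appendix
\section{Homotopy colimits}
\label{sec:appendix}

Recall that the homotopy colimit of a diagram of sets is the nerve of its category of elements. Homotopy colimits commute with diagonals of bisimplicial sets, so both lemmas below can be checked in each simplicial degree separately.

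\begin{lemma}
\label{lem:simplices}
For any map of simplicial sets $\kappa:Y\to K$ the natural map
\[\hocolim_{\Delta^n\to K}\,Y\times_K\Delta^n\longrightarrow Y\]
is a weak equivalence.
\end{lemma}
\begin{proof}
In degree $q$ the category of elements is the disjoint union, over $y\in Y_q$, of the categories of simplices of $K$ under $\kappa(y)$. Each of these has an initial object.
\end{proof}

\begin{lemma}
\label{lem:orbits}
Let a finite group $\Pi$ act on a simplicial set $Y$. The natural map
\[\hocolim_{\Pi/G}\,Y^G\longrightarrow Y/\Pi,\]
where the homotopy colimit is taken over the opposite of the orbit category of $\Pi$, is a weak equivalence.
\end{lemma}
\begin{proof}
In degree $q$ the category of elements is opposite to the category of orbits $\Pi/G$ with an equivariant map to $Y_q$. The components of the latter category correspond to the orbits in $Y_q$, and the inclusion of an orbit is a terminal object of its component.
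\end{proof}

\end{document}
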